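\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{Multilevel Graph Codes for Message Collection in Noisy Broadcast Networks: Tight Bounds from Distances and Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sink must learn one bit from each of $N$ agents in a broadcast network whose links are binary symmetric channels. For an arbitrary topology, Yang, Kar and Grover placed the required number of broadcasts between the orders $N(\bar d+\log\log N)$ and $N(\bar d+\log N)$, where $\bar d$ is the average distance to the sink. We improve both bounds. Every network needs $\Omega(\Phi)$ broadcasts, where $\Phi=\sum_v\big(d(v)+\log\log N+\log N/\deg(v)\big)$. A new distributed code attains this order in every undirected network in which adjacent agents have comparable degrees, and in every directed network of bounded depth. In every undirected network it comes within a factor $\OO(\sqrt{\log\log N/\log\log\log N})$ of $\Phi$, whereas the earlier gap was $\log N/\log\log N$. We show that this factor is the best possible. The lower bound and the achievability results extend to every target error probability $\delta\le1/4$, with $\log N$ replaced by $\log(N/\delta)$.
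\end{abstract}

\section{Introduction}
\subsection{Motivations and Main Contributions}
Each of $N$ agents holds one bit, and a sink wants all of the bits with error probability at most $\delta$. A broadcast gives every neighbor of the sender an independent noisy copy of one bit. For fixed $\delta$, the complete graph requires $\Theta(N\log\log N)$ broadcasts \cite{Gal88,GKS}. Yang, Kar and Grover \cite{YKG} asked for the minimum number $\CC$ of broadcasts in an arbitrary graph. Their main result \cite[Theorems 1, 2 and Corollary 1]{YKG} is
\begin{equation}\label{old}
\CC=\Omega\big(N(\bar d+\log\log N)\big),\qquad \CC=\OO\big(N(\bar d+\log N)\big).
\end{equation}
They attained the lower order in geometric graphs, where cliques are available for local encoding, and in a random graph ensemble with erasure links. For other topologies the two bounds can differ by a factor $\log N/\log\log N$.

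We show that the degrees account for almost all of this gap. Let $d(v)$ be the distance from agent $v$ to the sink, let $\deg(v)$ be its out-degree, and put
\begin{equation}\label{Phi}
L=\log\frac N\delta,\qquad \Phi=\sum_{v}\Big(d(v)+\log L+\frac{L}{\deg(v)}\Big).
\end{equation}

\subsubsection{A lower bound, and networks that attain it}
Every network satisfies $\CC=\Omega(\Phi)$ (Theorem~\ref{thm:lower}). We construct a \emph{multilevel graph code}, which needs no cliques, expansion or randomness in the topology. It gives $\CC=\Theta(\Phi)$ in all directed networks of bounded depth (Theorem~\ref{thm:depth}). It does the same in all undirected networks in which adjacent agents have comparable degrees (Corollary~\ref{cor:exact}). In particular, every connected $s$-regular graph has
\[
\CC=\Theta\big(N(\bar d+\log L+L/s)\big).
\]
We also show that the lower bound in \eqref{old} is tight for every undirected graph of minimum degree at least $\log N/\log\log N$.

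\subsubsection{Arbitrary undirected networks}
With no assumption on the degrees, $\CC=\OO(\Phi\sqrt{\log L/\log\log L})$ (Theorem~\ref{thm:main}).

\subsubsection{Optimality of the remaining factor}
One might expect $\CC=\Theta(\Phi)$ to hold in all networks. We disprove this, and determine the largest possible order of $\CC/\Phi$ for both undirected and directed networks (Theorem~\ref{thm:gap}). The table summarizes the results for fixed $\delta$.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Networks & Largest value of $\CC/\Phi$ & Sections\\ \hline
Directed, bounded depth & $\Theta(1)$ & \ref{sec:lower}, \ref{sec:multi}\\ \hline
Undirected, comparable adjacent degrees & $\Theta(1)$ & \ref{sec:lower}, \ref{sec:undirected}\\ \hline
All undirected & $\Theta(\sqrt{\log\log N/\log\log\log N})$ & \ref{sec:undirected}, \ref{sec:gap}\\ \hline
All directed & $\Theta(\log N/\log\log N)$ & \ref{sec:gap}\\ \hline
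\end{tabular}
\end{center}

\subsection{Related Works}
The closest work is \cite{YKG}, whose model we use. Grids and random geometric graphs were treated earlier in \cite{KAF,LD}. The event that all receptions of one agent's broadcasts are erased was used to prove lower bounds in \cite[Lemma 3]{YKG} and \cite[Theorem 1]{YKG2}. Our degree term comes from the same event. We extend the argument from single agents to sets, which is what the examples of Section~\ref{sec:gap} require.

For fixed $\delta$, the term $N\log L$ is the lower bound of Goyal, Kindler and Saks \cite{GKS}, and we do not count it as a contribution. Appendix~\ref{app:gks} derives it from their reduction with the dependence on $\delta$ made explicit. That term does not hold for erasure links \cite{GHM}. The simulation of general interactive protocols over noisy networks is a different problem, studied for example in \cite{ABEGH,EKPS}.

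The idea that neighbors should report parities of what they overhear is due to Gallager \cite{Gal88}, and it underlies the graph codes of \cite{YKG}. We compress such parities by linear hashing against side information at the sink, in the manner of Slepian and Wolf \cite{SW} and K\"orner and Marton \cite{KM}. Appendix~\ref{app:tube} uses the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\section{Notation and Preliminary Results}
The symbol $\log$ denotes the binary logarithm. The crossover probability $\epsilon\in(0,1/2)$ is fixed. Implied constants depend only on $\epsilon$ and on quantities that are declared constant. We use two standard results.

\begin{lemma}(\cite[Sections 6.1 and 6.2]{Gal68})\label{lem:block}
For every integer $m\ge1$ and every $y>0$, there is a binary linear code of dimension $m$ and length $\OO(m+y)$ whose syndrome decoder fails with probability at most $2^{-y}$ on a binary symmetric channel (BSC) with crossover probability $\epsilon$.
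\end{lemma}

We refer to the use of this code as sending \emph{with exponent $y$}. Under syndrome decoding, the difference between the decoded and the sent message depends only on the channel noise.

\begin{lemma}(Lov\'asz Local Lemma \cite[Chapter 5]{AS})\label{lem:lll}
Consider finitely many events $A_y$, each determined by a subset of a family of independent random variables. Write $y\sim y'$ if $y\neq y'$ and the two subsets meet. Suppose that there are $\xi_y\in[0,1)$ with $\Pr(A_y)\le\xi_y\prod_{y'\sim y}(1-\xi_{y'})$ for all $y$. Then with positive probability no $A_y$ occurs.
\end{lemma}

\section{System Model and Problem Formulation}
A network is a directed graph $\G$ without loops or parallel links. Its \emph{nodes} are a sink $v_0$ and a set $\V$ of $N\ge2$ \emph{agents}. Every agent has a directed path to the sink. The network is \emph{undirected} if the reverse of every link is a link. Its \emph{depth} is $\max_v d(v)$, and $\bar d=\frac1N\sum_{v\in\V}d(v)$.

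Agent $v$ holds a bit $x_v$, and the vector $\mathbf x$ of these bits is uniform. In each time slot one node broadcasts one bit, computed from its input, its earlier receptions and its random bits. Each out-neighbor receives the bit through a BSC with crossover probability $\epsilon$, and all noise variables are independent. As in \cite{YKG}, the sequence of broadcasting nodes is fixed in advance, the scheme may depend on $\G$, and local computation is free.

For $0<\delta\le1/4$, let $\CC=\CC(\G,\delta)$ be the least number of broadcasts after which the sink can output $\mathbf x$ with error probability at most $\delta$. In addition to \eqref{Phi}, put
\[
b=\lceil\log L\rceil,\qquad \Psi=\sum_{v\in\V}\Big(\log L+\frac L{\deg(v)}\Big).
\]
Thus $\Phi=N\bar d+\Psi$. Since $1\le\deg(v)\le N$, we have $L\le\Psi\le2NL$.

We assume throughout that $L$ exceeds a sufficiently large constant. Otherwise $N$ and $1/\delta$ are bounded, and both $\CC$ and $\Phi$ are $\Theta(1)$. Since $N2^{-L}=\delta$, an error probability of $\OO\big((N^2+NL)2^{-3L}\big)$ is then at most $\delta$.

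\section{Main Technique: A Code on a Prescribed Graph}
A node can encode only what it hears, so the topology prescribes the support of the generator matrix. We show that good codes exist on every support with suitable degrees.

Consider $m$ \emph{items}, each carrying a value in $\mathbb F_2^b$, and an indexed family of sets of items called \emph{groups}. Suppose that, for some integer $s\le2^b$, every item lies in exactly $s$ groups and every group has at most $s$ items. A message $y=(y_a)$ assigns a value to each item $a$. The \emph{check} of a group $\gamma$ is
\[
\sum_{a\in\gamma}M_{\gamma,a}\,y_a\in\mathbb F_2^{h_\gamma},\qquad h_\gamma=14\big(1+\lceil b|\gamma|/s\rceil\big)\le28b,
\]
where each $M_{\gamma,a}$ is an $h_\gamma\times b$ binary matrix.

Two items are adjacent if they share a group. A \emph{pattern of size $n$} is a message whose nonzero items form a connected set of size $n\ge1$. Each item has at most $s^2$ neighbors, and a connected $n$-set is covered by a walk of length $2(n-1)$ from any of its members. Hence at most $s^{4n}2^{bn}\le2^{5bn}$ patterns of size $n$ are nonzero at a given item.

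\begin{lemma}\label{lem:code}
The matrices can be chosen so that every pattern of size $n$ has at least $\max(s,n)/2$ nonzero checks.
\end{lemma}
\begin{IEEEproof}
Choose the matrices independently and uniformly. Fix a pattern $y$ of size $n$. Let $\Gamma$ be the family of groups that meet its support, and let $n_\gamma$ be the size of the intersection with $\gamma$. Then $\sum_\gamma n_\gamma=ns$ and $n_\gamma\le\min(s,n)$, so $|\Gamma|\ge\max(s,n)$. The checks of the groups in $\Gamma$ are independent and uniform.

Let $A_y$ be the event that fewer than $\max(s,n)/2$ of them are nonzero. On $A_y$, the groups of $\Gamma$ with a zero check number at least $|\Gamma|/2$, and their values $n_\gamma$ sum to at least $ns/2$. Their checks therefore have at least $7(|\Gamma|+bn)$ bits in total. A union bound over subfamilies of $\Gamma$ gives
\[
\Pr(A_y)\le2^{|\Gamma|}2^{-7(|\Gamma|+bn)}\le2^{-7bn}.
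\]
The event $A_y$ depends only on the matrices $M_{\gamma,a}$ with $y_a\ne0$. Put $\xi_y=2^{-6bn}$. The sum of $\xi$ over the patterns that are nonzero at a given item is at most $\sum_{k\ge1}2^{-bk}\le1/3$. Hence $\prod_{y'\sim y}(1-\xi_{y'})\ge(2/3)^n\ge2^{-bn}$, and Lemma~\ref{lem:lll} applies.
\end{IEEEproof}

\begin{lemma}\label{lem:decode}
Use the code of Lemma~\ref{lem:code}, and suppose that $r=L/s\ge b$. Let each group be \emph{hit} independently with probability at most $2^{-38r}$. Then, except with probability $m2^{-3L}$, every message can be recovered from its checks, however the checks of the hit groups are altered. The decoder does not need to know which groups were hit.
\end{lemma}
\begin{IEEEproof}
The decoder outputs a message $y^*$ that disagrees with the fewest received checks. Suppose that $y^*$ differs from the true message $y$. Let $y'$ be the restriction of $y^*-y$ to one connected component of its support. Different components meet different groups. So $y^*-y'$ has the true check on each of the $q$ groups where $y'$ has a nonzero check, and it has the same check as $y^*$ elsewhere. By the choice of $y^*$, at least $q/2$ of these $q$ groups are hit.

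For a fixed pattern $y'$ of size $n$, this has probability at most
\[
2^q2^{-19rq}\le2^{-9r\max(s,n)}\le2^{-6bn-3L}.
\]
The sum over all patterns is at most $m2^{-3L}\sum_{n\ge1}2^{-bn}\le m2^{-3L}$.
\end{IEEEproof}

\section{Communication Complexity Lower Bound in a General Graph}\label{sec:lower}
Fix a scheme with error probability at most $\delta$. By averaging over its random bits, we may take it to be deterministic. Let node $v$ broadcast $t_v$ times, and let $T=\sum_vt_v$.

We realize the BSC as follows. With probability $2\epsilon$ a reception is \emph{lost} and replaced by a fair coin, and otherwise it is exact. Fix all losses and coins, and let $S\subseteq\V$. Suppose that only $k$ broadcasts of agents in $S$ have a reception outside $S$ that is not lost. Given the inputs outside $S$, these $k$ bits determine everything that the nodes outside $S$ see, by induction on time. The sink is therefore correct for at most $2^k$ of the $2^{|S|}$ inputs on $S$. Consequently,
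\begin{equation}\label{count}
k<|S|\quad\Longrightarrow\quad\Pr(\text{error}\mid\text{losses and coins})\ge1/2.
\end{equation}

Let $e_S(u)$ be the number of out-neighbors of $u$ outside $S$, and put $c_\epsilon=1/\big(2\log\frac1{2\epsilon}\big)$. Call $S\subseteq\V$ \emph{fragile} if some $A\subseteq S$ satisfies
\[
\sum_{u\in A}t_u\,e_S(u)\le c_\epsilon L\qquad\text{and}\qquad\sum_{u\in S\setminus A:\ e_S(u)>0}t_u<|S|.
\]

\begin{lemma}\label{lem:fragile}
A family of disjoint fragile sets has at most $4N2^{-L/2}\le2\sqrt N$ members.
\end{lemma}
\begin{IEEEproof}
For a fragile set $S$, all receptions outside $S$ of broadcasts from $A$ are lost with probability at least $(2\epsilon)^{c_\epsilon L}=2^{-L/2}$. In that case \eqref{count} applies. For $J$ disjoint sets these events are independent, so $(1-2^{-L/2})^J\ge1-2\delta$. Thus $J2^{-L/2}\le-\ln(1-2\delta)\le4\delta=4N2^{-L}$.
\end{IEEEproof}

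\begin{theorem}\label{thm:lower}
For every network and every $\delta\le1/4$, we have $\CC=\Omega(\Phi)$.
\end{theorem}
\begin{IEEEproof}
For $j\ge1$, let $S_j=\{v:d(v)\ge j\}$. Only agents at distance exactly $j$ have links leaving $S_j$. By \eqref{count}, they broadcast at least $|S_j|$ times in total. Summing over $j$ gives $T\ge N\bar d\ge N$.

If $t_v\deg(v)\le c_\epsilon L$, then $\{v\}$ is fragile. Lemma~\ref{lem:fragile} therefore gives
\[
T\ge c_\epsilon\sum_{v\in\V}\frac L{\deg(v)}-4c_\epsilon NL2^{-L/2}.
\]
The last term is $\OO(N)=\OO(T)$, so $T=\Omega(\sum_vL/\deg(v))$. Finally, $T=\Omega(N\log L)$ by Appendix~\ref{app:gks}.
\end{IEEEproof}

\section{Multilevel Graph Codes in a Low-Diameter Graph}\label{sec:multi}
An agent with $s$ neighbors can afford only the exponent $L/s$, so it needs all $s$ neighbors to report on its bit. A neighbor of much larger degree has a smaller budget and cannot afford to relay its report with exponent $L/s$. Such a neighbor will instead treat the report as part of its own message, and rely on its own neighbors in turn.

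\subsection{In-network Computing Algorithm}
Let $s_i=200^i$ and $r_i=L/s_i$ for $0\le i\le I$, where $I$ is the largest integer with $s_I\le L/b$. Then $I\le b$ and $r_i\ge200^{I-i}b$. The \emph{level} $\lev(v)$ of an agent is the largest $i\le I$ with $s_i\le\lceil\deg(v)/2\rceil$. The sink has level $0$. Write $r(w)=r_{\lev(w)}$. Every agent satisfies
\begin{equation}\label{r}
\max\{b,\ L/\deg(v)\}\le r(v)=\OO\big(b+L/\deg(v)\big).
\end{equation}
Since $r(v_0)=L\le\Psi$, the sum of $r(w)$ over all nodes is $\OO(\Psi)$.

An agent of level $i$ is a \emph{summit} if it has at least $s_i$ out-neighbors of level at most $i$. In that case we fix $s_i$ of them as its \emph{helpers}. Any other agent of level $i$ has at least $s_i$ out-neighbors of level greater than $i$, and we fix $s_i$ of those as its helpers.

The algorithm has a parameter $g\ge1$. It uses certain nodes called \emph{centers}, which are specified in each application.

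\medskip\noindent\textbf{Algorithm 1 (multilevel graph code).} For $i=0,1,\dots,I$:
\begin{itemize}
\item\textbf{Step 1.} Each agent $v$ of level $i$ concatenates $x_v$ with all checks that it has kept. It pads this string with zeros and cuts it into $b$-bit items, which have level $i$. It broadcasts each item separately with exponent $40gr_i$.
\item\textbf{Step 2.} Each node $w$ divides the level-$i$ items of the agents that it helps into groups of $s_i$ items, with at most one smaller group. Every item then lies in exactly $s_i$ groups, so Lemma~\ref{lem:code} supplies a code. Node $w$ computes the checks of its groups from its decoded copies of the items. These checks have level $i$.
\item\textbf{Step 3.} If $\lev(w)>i$, then $w$ \emph{keeps} these checks. Otherwise it \emph{delivers} each of them separately to a center. The delivery is relayed hop by hop using Lemma~\ref{lem:block}, with total error probability at most $2^{-40gr_i}$.
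\end{itemize}

\subsection{Upper Bounds on the Number of Broadcasts and the Error Probability}
\begin{lemma}\label{lem:count}
Let $\omega$ be a positive function on the nodes with $\omega(w)\le2\omega(v)$ for every link $v\to w$. Charge $r_i\omega(w)$ for each item and each delivered check of level $i$ that is created at a node $w$. Then the total charge is $\OO\big(\sum_wr(w)\omega(w)\big)$.
\end{lemma}
\begin{IEEEproof}
Let $m_i$ be the sum, over the items of level $i$, of the value of $\omega$ at the item's creator. Let $k_{w,i}$ be the number of level-$i$ items for which $w$ is a helper, divided by $s_i$. Each item has $s_i$ helpers, so $\sum_w\omega(w)k_{w,i}\le2m_i$.

Node $w$ forms at most $1+k_{w,i}$ groups at level $i$. Their checks have total length at most $28(1+k_{w,i})+14bk_{w,i}\le28+42bk_{w,i}$. An agent $w$ of level $j\le b$ thus has at most $30+42\sum_{i<j}k_{w,i}$ items, and
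\[
m_j\le30\sum_{w:\ \lev(w)=j}\omega(w)+84\sum_{i<j}m_i.
\]
Multiply by $r_j$ and sum over $j$. Since $\sum_{j>i}r_j\le r_i/199$, we obtain $\sum_ir_im_i\le60\sum_wr(w)\omega(w)$. This bounds the charge of the items. The charge of the delivered checks is at most
\[
\sum_w\omega(w)\sum_{i\ge\lev(w)}r_i(1+k_{w,i})\le2\sum_wr(w)\omega(w)+2\sum_ir_im_i.
\]
\end{IEEEproof}

\begin{lemma}\label{lem:multi}
Suppose that every delivery takes $\OO(1)$ hops. Then Algorithm 1 uses $\OO(g\Psi)$ broadcasts. Moreover, $\mathbf x$ can be decoded from the delivered checks, as received by the centers, with error probability $\OO(NL2^{-3L})$.
\end{lemma}
\begin{IEEEproof}
An item or a delivered check of level $i$ has $\OO(b)$ bits and costs $\OO(gr_i)$ broadcasts. Lemma~\ref{lem:count} with $\omega=1$ gives the total cost. It also shows that there are $\OO(\Psi)=\OO(NL)$ items.

Call a group of level $i$ hit if its helper decodes one of its items wrongly, or if the delivery of its check fails. These events depend on disjoint sets of noise variables. Each has probability at most $(s_i+1)2^{-40r_i}\le2^{-38r_i}$.

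Decode the levels in the order $I,I-1,\dots,0$. Each check of level $i$ was either delivered or kept. A kept check is part of the items of a higher level, which have already been decoded. So all checks of level $i$ are available, and only those of hit groups can be wrong. Lemma~\ref{lem:decode} recovers the items of level $i$. The items contain all the input bits, and a union bound over the levels completes the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:depth}
Let $R$ be a constant. Every directed network of depth at most $R$ satisfies $\CC=\Theta(\Phi)$ for all $\delta\le1/4$.
\end{theorem}
\begin{IEEEproof}
Take $g=1$ and let the sink be the only center. Apply Lemma~\ref{lem:multi} and Theorem~\ref{thm:lower}.
\end{IEEEproof}

\begin{remark}
Consider a directed Erd\H{o}s--R\'enyi graph with link probability $k/N$, extended by a link from every agent to the sink. Here $\mathbb E[1/\deg(v)]\le1/k$. For polynomially small $\delta$, the expected complexity is therefore $\OO(N\log\log N)$ as soon as $k=\Omega(\log N/\log\log N)$. The corresponding result \cite[Theorem 4]{YKG} uses $k=\Theta(\log N)$ and erasure links. By Theorem~\ref{thm:lower} and convexity, no network with a smaller order of average degree has complexity $\OO(N\log\log N)$.
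\end{remark}

\section{Multilevel Graph Codes in an Undirected Graph}\label{sec:undirected}
In this section $\G$ is undirected and $1\le g\le b$. The checks are too long to be carried to a distant sink. We deliver them to nearby centers and compress them there.

\subsection{Backbone Routing}
As centers, choose a maximal family of summits with pairwise disjoint sets of helpers. The helpers $w$ of a summit of level $i$ satisfy $\sum_wr(w)\ge s_ir_i=L$. Hence there are $\OO(\Psi/L)$ centers.

By maximality, every summit is within two hops of a center. Only helpers of summits deliver checks, so every delivery takes at most three hops. An agent of level $i$ reaches a summit in at most $I-i$ hops by following helpers. It is therefore within $I-i+2$ hops of a center.

A \emph{line} between two nodes is a scheme by which either of them can send up to $70L/g$ bits to the other, with error probability at most $2^{-3L}$. Its cost is the number of broadcasts in the more expensive direction. A \emph{backbone} is a tree whose vertices are nodes of $\G$, including the sink and all centers, and whose edges are lines. Its cost is the sum of the costs of its lines.

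\begin{lemma}\label{lem:backbone}
If there is a backbone of cost $X$, then $\CC\le X+\OO(g\Phi)$.
\end{lemma}
\begin{IEEEproof}
Run Algorithm 1. By Lemma~\ref{lem:multi}, it remains to convey the delivered checks from the centers to the sink.

\emph{1) Estimates.} Put $\lambda_i=b(I-i+1)\le r_i$. Each agent $v$ of level $i$ relays $x_v$ to a nearest center, with exponent $41g\lambda_i$ on each hop. The center obtains an \emph{estimate} $\hat x_v$, which is wrong with probability at most $2^{-40g\lambda_i}$. The cost for this agent is $\OO(gb(I-i+2)^2)=\OO(gr_i)$, so the total cost is $\OO(g\Psi)$.

\emph{2) Pieces.} The estimates and the delivered checks are \emph{objects}, each located at a center. Give each estimate weight $1$ and each check weight $1/L$. By Lemma~\ref{lem:count}, the total weight is $\OO(N)$.

We partition the objects in advance. Root the backbone at the sink and process it from the leaves. Each vertex is handed one bundle of weight less than $L/g$ by each child. It adds these bundles, unbroken, and then its own objects to a pile, one at a time. Whenever the pile reaches weight $L/g$, the pile becomes a \emph{piece} and a new pile is started. The remainder is the bundle for the parent. At the sink, the remainder is one final piece.

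There are $\OO(N)$ pieces. Each has weight at most $2L/g$, and all but the final one have weight at least $L/g$. Each backbone edge is crossed by a single bundle. So the locations of each piece are connected by a subtree, and these subtrees are edge-disjoint. The subtree of the final piece contains the sink.

\emph{3) The checks of a piece are nearly determined by the estimates.} A \emph{transfer} of level $i$ is a reception of a level-$i$ item by a helper, a delivery of a level-$i$ check, or the relaying of the estimate of a level-$i$ agent. Each transfer adds an error vector of at most $28b\le28\lambda_i$ bits. These vectors are independent, and each is nonzero with probability at most $2^{-40g\lambda_i}$.

Fix a piece, and let $\mathbf z$ be the concatenation of its checks as received by the centers. Without errors, $\mathbf z$ would be a linear function $F(\mathbf x)$. By linearity, $\mathbf z-F(\hat{\mathbf x})$ is a function of the error vectors alone.

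We count the transfers on which it depends. A check is computed from at most $L/b$ items of $b$ bits, so it directly uses at most $L$ checks, all of lower level. By induction it depends on at most $L^{I-i}$ checks of level $i$, itself included. Each of these involves at most $2s_i+1\le L$ transfers of level $i$: the receptions of its items, the estimates of their creators, and its delivery. The piece has at most $2L^2$ checks. So at most $2L^{I-i+3}\le2^{4\lambda_i}$ transfers of level $i$ are relevant to it.

Define the \emph{load} of an assignment of error vectors to the relevant transfers by adding $\lambda_i$ for each nonzero vector of level $i$. Then
\begin{align*}
\sum_{\text{assignments}}2^{-33\,\text{load}}&\le\exp\Big(\sum_i2^{(4+28-33)\lambda_i}\Big)\le e,\\
\mathbb E\big[2^{3g\,\text{load}}\big]&\le\exp\Big(\sum_i2^{(4+3g-40g)\lambda_i}\Big)\le e.
\end{align*}
By the first bound, at most $e\,2^{33L/g}$ assignments have load at most $L/g$. By the second, the actual load exceeds $L/g$ with probability at most $e\,2^{-3L}$. Outside this event, $\mathbf z-F(\hat{\mathbf x})$ lies in a fixed set $E$ with $|E|\le e\,2^{33L/g}$.

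A uniformly random linear map with $\lceil66L/g\rceil+3$ output bits is injective on $E$ with positive probability, by a union bound over pairs. Fix such a map $H$. The \emph{summary} of the piece consists of $H\mathbf z$ and the estimates in the piece. It has at most $70L/g$ bits. From all summaries the sink learns $\hat{\mathbf x}$. For each piece it then computes $H(\mathbf z-F(\hat{\mathbf x}))$, which determines $\mathbf z$.

\emph{4) Routing the summaries.} A summary is a linear function of the objects in its piece. It can therefore be computed at any vertex of the piece's subtree by passing partial sums toward that vertex. Each line is used at most once, so this costs at most $X$ in total.

We compute the final summary at the sink. Every other summary is computed at the location in its piece that is closest to the sink. From there it is relayed along a shortest path of $\G$, with exponent $3L$ and cost $\OO(L)$ per hop. Since the piece has weight at least $L/g$, this costs at most
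\[
\OO(g)\sum_{\text{objects in the piece}}\text{weight}\cdot d(\text{location}).
\]
Over all pieces, the estimates contribute at most $\sum_v(d(v)+b+2)=\OO(\Phi)$ to this sum. For the checks, apply Lemma~\ref{lem:count} with $\omega=d+1$, which is admissible because $\G$ is undirected. A check created at $w$ is located at distance at most $3\omega(w)$ from the sink. So the checks contribute $\OO\big(\frac1L\sum_wr(w)\omega(w)\big)=\OO(N\bar d)$.

The total cost is $X+\OO(g\Phi)$. There are at most $N$ lines and $\OO(N^2)$ hops of summaries. The total error probability is thus $\OO((N^2+NL)2^{-3L})\le\delta$.
\end{IEEEproof}

\subsection{Networks that Attain the Lower Bound}
Let $\rho_R$ be the least number of balls of radius $R$ that cover the nodes of $\G$.

\begin{theorem}\label{thm:cover}
Let $R$ be a constant. Every undirected network satisfies $\CC=\OO(\Phi+L\rho_R)$ for all $\delta\le1/4$.
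\end{theorem}
\begin{IEEEproof}
Take $g=1$. The backbone vertices are the sink, the centers, and the $\rho_R$ nodes around which the covering balls are drawn. Assign each node to a nearest backbone vertex. Join two backbone vertices if some nodes assigned to them are adjacent. The resulting graph is connected, and joined vertices are at most $2R+1$ hops apart. Relaying gives a line of cost $\OO(L)$ between them. A spanning tree is then a backbone of cost $\OO(\Psi+L\rho_R)$, and Lemma~\ref{lem:backbone} applies.
\end{IEEEproof}

\begin{corollary}\label{cor:exact}
Let $\G$ be undirected.
\begin{itemize}
\item[(a)] If the degrees of any two adjacent agents differ by at most a constant factor, then $\CC=\Theta(\Phi)$ for all $\delta\le1/4$. The degree of the sink is unrestricted.
\item[(b)] Fix $\delta$. If every agent has degree $\Omega(\log N/\log\log N)$, then $\CC=\Theta(N(\bar d+\log\log N))$.
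\item[(c)] Fix $\delta$. A sequence of networks has $\CC=o(N\log N)$ if and only if $\bar d=o(\log N)$ and $\sum_v1/\deg(v)=o(N)$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Let $P$ be a maximal set of agents with disjoint closed neighborhoods. Then $\rho_2\le|P|+1$. In (a), the closed neighborhood of $v\in P$ contains at least $\deg(v)$ agents, each of degree $\OO(\deg(v))$. Hence $|P|=\OO(\sum_v1/\deg(v))$.

For every $s\ge1$ we also have $|P|\le|\{v:\deg(v)<s\}|+(N+1)/s$. In (b), this gives $L\rho_2=\OO(N\log\log N)$. In (c), it shows that $\sum_v1/\deg(v)=o(N)$ implies $\rho_2=o(N)$. All three claims now follow from Theorems~\ref{thm:lower} and~\ref{thm:cover}.
\end{IEEEproof}

\subsection{Arbitrary Undirected Networks}
When degrees vary quickly, the centers can be far apart. We cannot then pay $L$ broadcasts for every hop between them. We show that such regions contain chains of complete bipartite graphs, along which a reliable hop is cheaper. From now on,
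\[
g=\sqrt{b/\log b}.
\]

A \emph{tube} is a sequence $U_0,\dots,U_n$ of nonempty sets of at most $b$ nodes, such that every node of $U_j$ is adjacent to every node of $U_{j+1}$. Its \emph{length} is $n$ and its \emph{price} is $\sum_j1/|U_j|$. It \emph{joins} $u$ and $u'$ if $U_0=\{u\}$ and $U_n=\{u'\}$. It is \emph{short} if it has length $\OO(g^2)$ and price $\OO(g)$. Reversals of short tubes are short, and so are concatenations of boundedly many.

\begin{lemma}\label{lem:line}
Two nodes joined by a short tube have a line of cost $\OO(gL)$.
\end{lemma}
\begin{IEEEproof}
Every node of $U_j$ will hold a version of the message. We maintain that fewer than $|U_j|/8$ of these versions are wrong. For the last set, this means that the message is correct.

Let $p=|U_j|$ and $p'=|U_{j+1}|$. Take a Reed--Solomon code of length $p$ and dimension $\lceil p/2\rceil$, with symbols of $\OO(L/(gp)+\log2p)$ bits. It corrects any set of fewer than $p/4$ wrong symbols. The $k$-th node of $U_j$ encodes its version and broadcasts the $k$-th symbol with exponent $y=64(1+4L/(pp'))$.

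A node of $U_{j+1}$ can decode wrongly only if at least $p/8$ of its $p$ receptions fail. So the invariant can fail only if at least $pp'/64$ of the $pp'$ independent receptions fail. This has probability at most $2^{pp'}2^{-ypp'/64}=2^{-4L}$.

The step costs $\OO(L/g+p\log2p+L/p')=\OO(L/g+L/p')$ broadcasts. Over the whole tube, the cost is $\OO(gL)$ and the error probability is $\OO(g^2)2^{-4L}\le2^{-3L}$.
\end{IEEEproof}

\begin{lemma}\label{lem:tube}
For every node $u$ there is a set $Q(u)$ of nodes, each joined to $u$ by a short tube, such that $\sum_{w\in Q(u)}r(w)\ge L/8$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tube}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every undirected network and every $\delta\le1/4$,
\[
\CC=\OO\left(\Phi\sqrt{\frac{\log L}{\log\log L}}\right).
\]
\end{theorem}
\begin{IEEEproof}
Let $P$ be a maximal set of nodes whose sets $Q(u)$ are pairwise disjoint. Then $|P|=\OO(\Psi/L)$. By maximality, every node is joined to a member of $P$ by a concatenation of two short tubes.

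The backbone vertices are the sink, the centers and the members of $P$. Assign each of them to itself, and assign every other node to a member of $P$ to which it is so joined. Join two backbone vertices if some nodes assigned to them are adjacent. This graph is connected, and each edge is realized by at most four short tubes and one link. By Lemma~\ref{lem:line}, a spanning tree is a backbone of cost $\OO(\Psi/L)\cdot\OO(gL)=\OO(g\Psi)$. Lemma~\ref{lem:backbone} gives $\CC=\OO(g\Phi)$.
\end{IEEEproof}

\section{Comparison between the Upper and Lower Bounds}\label{sec:gap}
\begin{theorem}\label{thm:gap}
Fix $\delta\le1/4$. As $N\to\infty$, the maximum of $\CC/\Phi$ over networks with $N$ agents is
\begin{itemize}
\item[(a)] $\Theta\big(\sqrt{\log\log N/\log\log\log N}\big)$ for undirected networks;
\item[(b)] $\Theta(\log N/\log\log N)$ for directed networks.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
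The upper bounds follow from Theorem~\ref{thm:main} and from \eqref{old}, respectively. We construct networks that attain them.

\emph{(a) Construction.} Let $h=\lfloor b/(8\log b)\rfloor$ and $a=\lceil\sqrt h\rceil=\Theta(g)$. A \emph{block} consists of $a$ columns and one clique of $b^{2h}$ nodes. Column $k$ has layers $Y_{k,0},\dots,Y_{k,h-1}$, with $|Y_{k,j}|=b^{2j}$. Consecutive layers of a column are completely joined, and each $Y_{k,h-1}$ is completely joined to the clique. A block has $n\le2b^{2h}=\OO(L^{1/4})$ nodes. The sum of $1/\deg$ over a block is $\Theta(1)$, because the clique contributes between $1/2$ and $1$, and the columns contribute at most $ah/b^2\le1$.

An \emph{arm} consists of $2q$ blocks, where $q=\lceil L/(an)\rceil\ge b$. The single nodes $Y_{1,0},\dots,Y_{a,0}$ of its blocks are joined into one path, block after block. The first node of this path is joined to the sink. An arm has $2qn=\Theta(L/a)$ agents, all within distance $2qa+h$ of the sink. It therefore contributes $\OO(qL)$ to $\Phi$. Take $J=\lfloor N/(2qn)\rfloor$ arms, and join the remaining $\OO(L)$ agents to the sink only. Then $\Phi=\OO(JqL)$.

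\emph{(a) Lower bound.} Fix a scheme with error probability at most $\delta$. By Lemma~\ref{lem:fragile}, all but $2\sqrt N=o(J)$ arms contain no fragile set. In such an arm, consider one of the $q$ blocks nearest to the sink. For $2\le k\le a$ and $1\le j\le h-1$, let $S$ consist of all later blocks of the arm, together with layers $0,\dots,j$ of columns $k,\dots,a$ of this block. Then $|S|\ge qn\ge L/a$.

The node $Y_{k,0}$ has exactly one neighbor outside $S$. All other nodes of $S$ with neighbors outside $S$ lie in layer $j$ of this block. Since $S$ is not fragile, either $Y_{k,0}$ broadcasts more than $c_\epsilon L$ times, or layer $j$ of the block broadcasts at least $L/a$ times in total.

This holds for every pair $(k,j)$. So either the first alternative holds for every $k$, or the second holds for every $j$. The block therefore makes at least
\[
\min\{(a-1)c_\epsilon L,\ (h-1)L/a\}=\Omega(aL)
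\]
broadcasts. Summing over blocks gives $\CC=\Omega(JqaL)=\Omega(g\Phi)$.

\emph{(b)} Let $n=\lfloor\sqrt N\rfloor$. Take a complete directed graph $Z$ on $n+1$ agents, a path $y_n\to\dots\to y_1\to v_0$, and one link from $Z$ to $y_n$. Each $y_j$ also has links to all of $Z$. Each remaining agent, called a leaf, has links to the sink and to all of $Z$. Then $\bar d=\OO(1)$ and all out-degrees are at least $n$, so $\Phi=\Theta(N\log\log N)$.

Suppose that $T\le\frac14c_\epsilon N\log N$. At least $N/3$ leaves broadcast at most $\frac12c_\epsilon\log N$ times. For each of them, independently, all receptions at the sink are lost with probability at least $N^{-1/4}$. With probability $1-o(1)$, this happens for at least $N^{3/4}/4$ leaves.

Choose $j$ with $t_{y_j}\le T/n=o(N^{3/4})$. Let $S$ consist of those leaves, the set $Z$, and $y_j,\dots,y_n$. Only broadcasts of $y_j$ can be received outside $S$ without loss. By \eqref{count}, the error probability is at least $1/2-o(1)>\delta$. Hence $\CC=\Omega(N\log N)$.
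\end{IEEEproof}

\begin{remark}\label{rem:same}
In (a), use instead arms that are chains of $qa$ cliques of size $n$, with one link between consecutive cliques. For the same $N$, the orders of $\bar d$ and of $\sum_v1/\deg(v)$ are unchanged. Yet the new network has $\CC=\Theta(\Phi)$ by Corollary~\ref{cor:exact}(a). So no pair of bounds that depends only on $N$ and the orders of these two quantities can have a smaller worst-case ratio than Theorems~\ref{thm:lower} and~\ref{thm:main}.
\end{remark}

\section{Conclusions}
The quantity $\Phi$ bounds the cost of data gathering from below in every noisy broadcast network. It gives the exact order in networks of bounded depth and in undirected networks with comparable adjacent degrees. Over all undirected networks, the largest ratio between the cost and $\Phi$ has order $\sqrt{\log\log N/\log\log\log N}$.

We have not found a formula that gives the exact order for every individual network. By Remark~\ref{rem:same}, such a formula needs more information than $\Phi$ contains, and the fragile sets of Section~\ref{sec:lower} are a natural starting point. Our codes are shown to exist by the probabilistic method, and we have not addressed efficient decoding. All of our upper bounds carry over to erasure links, by replacing each erasure with a fair coin. The distance and degree terms of the lower bound carry over as well, but the correct replacement for the term $N\log L$ in a general erasure network is left open.

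\appendices
\section{Proof that $T=\Omega(N\log L)$}\label{app:gks}
We first apply the reduction of \cite{GKS}. Whenever a node $v$ is to broadcast, it writes on a public noiseless board the two bits $\beta_0,\beta_1$ that it would send if its input were $0$ or $1$. The sink is treated as having input $0$. Each receiver $w$ has a fresh BSC copy $Y$ of $x_v$ and a fresh Bernoulli$(\epsilon)$ bit $Z$. It takes $\beta_Y$ as its reception if $\beta_0\ne\beta_1$, and $\beta_0\oplus Z$ otherwise. This simulates the scheme exactly. At the end, the sink writes its output. The final board $\Pi$ has $2T+N\le3T$ bits.

Let $W_w$ collect all the variables $Y$ and $Z$ of node $w$. Given $\mathbf x$, the $W_w$ are independent. What $w$ writes depends only on $W_w$ and on the board so far. So $\{\Pi=\pi\}$ is an intersection of events $\{W_w\in A_{w,\pi}\}$, where the sets $A_{w,\pi}$ do not depend on $\mathbf x$. The law of $\Pi$ given $\mathbf x$ is therefore
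\[
P_{\mathbf x}(\pi)=\prod_wq_w(\pi,\mathbf x),\qquad q_w(\pi,\mathbf x)=\Pr(W_w\in A_{w,\pi}\mid\mathbf x).
\]

Put $t=2T/N$, $U=\{v\in\V:t_v\le t\}$ and $\theta=((1-\epsilon)/\epsilon)^t$. Then $|U|\ge N/2$. Fix $\mathbf x$, and let $\mathbf x^v$ be $\mathbf x$ with bit $v\in U$ flipped. Let $\Lambda_{w,v}\in[1/\theta,\theta]$ be the likelihood ratio, under $\mathbf x^v$ against $\mathbf x$, of the copies of $x_v$ in $W_w$. Define $a_{w,v}(\pi)$ by
\[
1+a_{w,v}(\pi)=\frac{q_w(\pi,\mathbf x^v)}{q_w(\pi,\mathbf x)}=\mathbb E_{\mathbf x}[\Lambda_{w,v}\mid\Pi=\pi].
\]
Then $\mathbb E_{\mathbf x}[a_{w,v}(\Pi)]=0$ and $1+a_{w,v}\ge1/\theta$.

The law of $W_w$ conditioned on $A_{w,\pi}$ has Kullback--Leibler divergence $\ln(1/q_w)$ from the unconditioned law, which is a product measure. So the divergences of the marginals belonging to different $v$ sum to at most $\ln(1/q_w)$. Pinsker's inequality gives $\sum_{v\in U}a_{w,v}^2\le\frac{\theta^2}2\ln(1/q_w)$. Using $-\ln(1+a)\le-a+a^2/(1+a)$, we obtain
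\begin{equation}\label{kl}
\sum_{v\in U}D(P_{\mathbf x}\|P_{\mathbf x^v})\le\theta\,\mathbb E_{\mathbf x}\sum_w\sum_{v\in U}a_{w,v}^2\le\frac{\theta^3}2\,\mathbb E_{\mathbf x}\ln\frac1{P_{\mathbf x}(\Pi)}\le2\theta^3T.
\end{equation}

Now choose $\mathbf x$ and $v\in U$ uniformly and independently. If $\Pi$ is drawn from $P_{\mathbf x}$, the output equals $\mathbf x$ with probability at least $3/4$. If $\Pi$ is drawn from $P_{\mathbf x^v}$, the output equals $\mathbf x$ only when it is wrong in exactly the position $v$. That position is independent of the actual input $\mathbf x^v$ and of $\Pi$. So this event has probability at most $\delta/|U|\le2^{1-L}$.

By data processing, the average of $D(P_{\mathbf x}\|P_{\mathbf x^v})$ is at least $\frac34(L-1)\ln2-\ln2\ge L/4$. Together with \eqref{kl}, this gives $L\le8t\theta^3$. Hence $t=\Omega(\log L)$.

\section{Proof of Lemma~\ref{lem:tube}}\label{app:tube}
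Put $\sigma(w)=r(w)/L$, and extend $\sigma$ additively to sets. By \eqref{r} and $\sigma(v_0)=1$, every node has $\sigma(w)\ge\max\{1/L,1/\deg(w)\}$. Call a set $Q$ \emph{light} if $\sigma(Q)<1/8$. A light set has fewer than $L$ nodes. For every $\Delta>0$, it has fewer than $\Delta/8$ nodes of degree at most $\Delta$.

We construct nodes $u_0=u,u_1,\dots$ and integers $\Delta_0,\Delta_1,\dots$. Let $B_j$ be the ball of radius $2$ around $u_j$, and let $Q_j=B_0\cup\dots\cup B_j$. We stop at the first $n$ for which $Q_n$ is not light, and put $Q(u)=Q_n$.

At stage $j$ we hold a tube that starts at $\{u\}$ and whose last set contains $u_j$. Let $W_j$ consist of the common neighbors of that last set whose degree is at least $\Delta_j$. We maintain the invariant
\begin{equation}\label{inv}
Q_j\text{ is light}\quad\Longrightarrow\quad|W_j|\ge\sqrt{\Delta_j}.
\end{equation}
It holds whenever the last set is $\{u_j\}$ and $\Delta_j=\deg(u_j)$, since lightness then gives $\Delta_j>8$ and $|W_j|\ge7\Delta_j/8$. We start in this way.

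\emph{1) One step.} Suppose that $Q_j$ is light. Write $\Delta=\Delta_j$, $\varphi_j=\sqrt{\log\Delta/\log b}$ and $p=\lceil\varphi_j\rceil$. The ball $B_j$ contains all neighbors of every node of $W_j$, so $\Delta<|B_j|<L$. Hence $\varphi_j\le g$ and $p\le b$. Also $p\le\lceil\sqrt{\log\Delta}\,\rceil\le2\Delta^{1/4}$.

Let $M$ be the largest degree of a node in $B_j$. Let $\Delta'$ be the $(\lfloor\Delta/2\rfloor+1)$-th smallest, counted with multiplicity. Lightness gives $|B_j|<M/8$ and $\Delta'>4\Delta$.

If $M>\Delta^{1+1/(4p)}$, we \emph{restart}. Shrink the last set of the tube to $\{u_j\}$, and append a path of at most two hops to a node $u_{j+1}$ of degree $M$. Put $\Delta_{j+1}=M$. The invariant holds, and the price grows by at most $3$.

Otherwise we \emph{extend}. Put $\Delta_{j+1}=\Delta'$, and let $Z$ be the set of nodes of $B_j$ with degree at least $\Delta'$. At most $\Delta/2$ nodes of $B_j$ lie outside $Z$, so each node of $W_j$ has at least $\Delta/2$ neighbors in $Z$. Let $\alpha\le1$ be the fraction of pairs in $W_j\times Z$ that are adjacent. Then
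\[
\alpha\ge\frac{\Delta/2}{M/8}\ge4\Delta^{-1/(4p)},\qquad\alpha|W_j|\ge4\Delta^{1/4}\ge2p.
\]
Choose a uniform $p$-subset $U$ of $W_j$. A node with $k$ neighbors in $W_j$ is adjacent to all of $U$ with probability at least $(\max\{k-p,0\}/|W_j|)^p$. This is a convex function of $k$. So some $U$ has at least
\[
|Z|(\alpha/2)^p\ge\frac\Delta2\,2^p\Delta^{-1/4}\ge\Delta^{3/4}\ge\sqrt M\ge\sqrt{\Delta'}
\]
common neighbors in $Z$. Append this $U$ to the tube and choose any $u_{j+1}\in U$. The invariant \eqref{inv} holds, and the price grows by $1/p$.

\emph{2) Length.} In both cases $\Delta_{j+1}\ge\Delta'$. So more than $\Delta_j/2$ nodes of $B_j$ have degree at most $\Delta_{j+1}$, while fewer than $\Delta_j/8$ have degree at most $\Delta_j$. The nodes of $B_j$ with degree in $(\Delta_j,\Delta_{j+1}]$ thus have $\sigma$-weight at least $\frac38\Delta_j/\Delta_{j+1}$.

These degree intervals are disjoint. If $Q_{k-1}$ is light, it follows that $\sum_{j<k}\Delta_j/\Delta_{j+1}<1$. The inequality of arithmetic and geometric means then gives
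\begin{equation}\label{growth}
\Delta_k\ge k^k.
\end{equation}
Since $\Delta_k<L$ while $Q_k$ is light, the construction stops after $n=\OO(b/\log b)=\OO(g^2)$ steps. The tube has length at most $2n$.

\emph{3) Price.} The steps with $j<b^{1/4}$ contribute $\OO(b^{1/4})=\OO(g)$. For the later steps, \eqref{growth} gives $\varphi_j\ge\sqrt j/2\ge1$. The extensions among them contribute at most $\sum_{1\le j\le n}2/\sqrt j=\OO(g)$.

At a restart among the later steps, $p\le2\varphi_j$. Hence
\[
\varphi_{j+1}^2\ge\varphi_j^2\Big(1+\frac1{4p}\Big)\ge\varphi_j^2+\frac{\varphi_j}8\ge\Big(\varphi_j+\frac1{20}\Big)^2.
\]
The sequence $\varphi_j$ increases, and it is at most $g$ for $j<n$. So there are at most $20g+1$ such restarts, and the total price is $\OO(g)$.

Finally, let $w\in B_j$ with $j\le n$. Take the tube held at stage $j$, shrink its last set to $\{u_j\}$, and append a path of at most two hops to $w$. This is a short tube joining $u$ and $w$. Since $Q_n$ is not light, the lemma follows.

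\end{document}
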